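# The Extremal Sum-Rate Gain of Optimal versus Binary Power Control in Planar $K$ User Networks Is $\Theta\big((K/\log K)^{2/(2+\gamma)}\big)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For arbitrary channel strengths, optimal power control is known to beat binary (on/off) power control by a factor $\Theta(\sqrt K)$ in generalized degrees of freedom (GDoF). Simulations of path-loss networks show almost no gain. This work determines the order of the extremal sum-rate gain over path-loss networks with a common power budget, allowing every node placement and every SNR. In the plane, with path-loss exponent $\gamma>2$, it is $\Theta((K/\log K)^{2/(2+\gamma)})$. Matching bounds are also given for every dimension and exponent, and for general metric spaces. If the link lengths of a planar network span at most $L$ octaves and $\gamma>2$, the extremal gain over all $K$ is $\Theta((L/\log L)^{2/\gamma})$. In regular cellular networks and in uniformly random device-to-device networks, the gain is bounded by a constant. The extremal GDoF gain of path-loss networks is only $\Theta(\log K)$, so their polynomial gain is a finite-SNR effect.

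## I. Introduction

A simple scheme for a large wireless network can be judged by simulation, which shows how it usually performs, or by extremal analysis [1], which shows how badly it can perform. The two methods tend to study different networks. Simulations place nodes in the plane and use finite SNR. Extremal analyses allow any matrix of channel strengths and let the SNR grow. When they disagree, it is unclear whether the cause is the geometry, the SNR, or the rarity of bad networks.

Power control with treating interference as noise [2] is a prominent example. Maximizing the sum rate over all powers is NP-hard in general [3]. Binary power control lets each transmitter use only zero or full power. It is optimal for two users [4] and for a single-cell uplink [5], and it is close to optimal in simulations of larger networks [4]. On the other hand, Chan, Pezeshkpour, Geng and Jafar [6] proved that the extremal GDoF gain of optimal over binary power control is $\Theta(\sqrt K)$. They found the extremal gain at finite SNR for $K\le4$, and noted that their asymptotic result does not contradict the numerical evidence. This leaves two questions. How much can binary power control lose in a physical network? Why does it lose so little in simulations?

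Path-loss networks [7] have been studied extensively with a different objective, the number of links that exceed a fixed SINR threshold. There, uniform power can lose a factor of order $K$ [8]. If link lengths span $L$ octaves, the loss is $O(L)$, and this is tight [9], [10]. Those results do not determine the sum-rate gain. For instance, in a chain of $K$ links with exponentially growing lengths, the shortest link alone has Shannon rate of order $K$. Kesselheim [11] gives approximation algorithms for flexible rates, with either fixed or variable powers. Our concern is the ratio between the two optima.

We answer both questions up to constant factors. Theorem 1 gives the extremal sum-rate gain for every dimension and path-loss exponent. Theorem 2 shows exactly how many length scales a large gain requires, and implies a constant gain for cellular networks. Theorem 3 gives a constant gain for random device-to-device (D2D) networks. Theorem 4 gives the extremal GDoF gain.

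The main new tool is a recursive splitting of the network in which the binary solutions of the parts can all run together (Lemma 3). The extremal networks combine nested scales, as in [8], with the square-root power rule of [12], [13].

*Notation:* $[K]=\{1,\dots,K\}$. The logarithm $\log$ has base 2, and $\lg x=1+\ln x$ for $x\ge1$. We write $A\lesssim B$ or $A=O(B)$ if $A\le CB$, where $C$ depends only on the path-loss exponent and, in Euclidean space, the dimension. We write $A\asymp B$ if both $A\lesssim B$ and $B\lesssim A$.

## II. System Model

Transmitter $i$ and Receiver $i$, $i\in[K]$, are located at points $x_i$ and $y_i$ of a metric space with distance $d$. Put
$$d_{ij}=d(y_i,x_j)>0,\qquad \ell_i=d_{ii},\qquad \delta_{ij}=d(x_i,x_j).$$
Several transmitters, or several receivers, may share a site. The power gain from Transmitter $j$ to Receiver $i$ is $d_{ij}^{-\gamma}$, where $\gamma>0$.

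All transmitters have the same power budget, and all receivers have the same noise power. We choose the unit of length so that both equal 1. The SNR of User $i$ is then $\ell_i^{-\gamma}$, which can be any positive number. With powers $\boldsymbol p$, and interference treated as noise, the sum rate is
$$R_\Sigma(\boldsymbol p)=\sum_{i=1}^K\log\left(1+\frac{p_i\ell_i^{-\gamma}}{1+\sum_{j\ne i}p_jd_{ij}^{-\gamma}}\right).$$

### A. Optimal and Binary Power Control

The sum rates under optimal power control (OPC) and binary power control (BPC) are
$$R_o=\max_{\boldsymbol p\in[0,1]^K}R_\Sigma(\boldsymbol p),\qquad R_b=\max_{\boldsymbol p\in\{0,1\}^K}R_\Sigma(\boldsymbol p).$$
The *gain* of a network is $R_o/R_b$. The extremal gain $\eta_K$ is its supremum over networks with at most $K$ users.

### B. Depth

Let $\ell_{\max}$ be the largest link length. Let $a$ be the largest of three numbers: the smallest link length, the smallest distance between distinct transmitter sites, and the smallest distance between distinct receiver sites. A minimum over an empty set is infinite. For $L\ge1$, the network has *depth at most $L$* if $\ell_{\max}\le2^La$. In particular, this holds if the link lengths span at most $L$ octaves.

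Let $\eta_{K,L}$ be the supremum of the gain over networks with at most $K$ users and depth at most $L$.

## III. Results: Extremal Sum-Rate Gain

**Theorem 1.** *The extremal gain has the following order.*

| Space | Exponent | Order of $\eta_K$ |
|---|---|---|
| $\mathbb R^n$ | $\gamma>n$ | $(K/\lg K)^{n/(n+\gamma)}$ |
| $\mathbb R^n$ | $\gamma=n$ | $\sqrt K/\lg K$ |
| $\mathbb R^n$ | $\gamma<n$ | $\sqrt{K/\lg K}$ |
| supremum over all metric spaces | $\gamma>0$ | $\sqrt{K/\lg K}$ |

The proof is in Section V.

*Observation (1).* Geometry and equal budgets do not make BPC near-optimal. In the plane with $\gamma=4$, the extremal gain is of order $(K/\log K)^{1/3}$. In the extremal networks, each transmitter and its receiver are each other's nearest neighbors.

*Observation (2).* Exact path loss is not needed. If every channel gain is multiplied by a factor in $[1/\kappa,\kappa]$, every SINR and every rate changes by a factor of at most $\kappa^2$. The gain therefore changes by a factor of at most $\kappa^4$. This covers bounded shadowing, and budgets and noise powers with bounded ratios.

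The next theorem limits the gain regardless of the number of users.

**Theorem 2.** *In $\mathbb R^n$ with $\gamma>n$, for all $K,L\ge1$,*
$$\eta_{K,L}\asymp\min\left\{\left(\frac K{\lg K}\right)^{n/(n+\gamma)},\ \left(\frac L{\lg L}\right)^{n/\gamma}\right\}.$$

The proof is in Section VI.

*Observation (3).* Consider a cellular uplink or downlink in which the cell radii are at most a fixed multiple of the minimum base station spacing. Its depth is bounded. Hence BPC is within a constant factor of OPC for every number of cells and users, every user placement and every SNR.

*Observation (4).* For $n=2$ and $\gamma=4$, the extremal gain over all $K$ is of order $\sqrt{L/\log L}$, against $L$ for the threshold objective. Asymptotically, doubling the gain requires about four times the spread of direct-link strengths, measured in dB.

Random D2D networks can have unbounded depth, but their gain is bounded as well.

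**Theorem 3.** *Let $\gamma>n$. Place $K$ transmitters independently and uniformly in a cube of any size in $\mathbb R^n$. Let the displacements $y_i-x_i$ be nonzero, i.i.d. with any distribution, and independent of the transmitter locations. Then $\mathbb E[R_o]\lesssim\mathbb E[R_b]$.*

The proof is in Section VII.

Finally, call a topology $\boldsymbol\alpha=[\alpha_{ij}]$ *geometric* if some family of networks as in Section II, indexed by $P\to\infty$, satisfies $\max\{0,\log d_{ij}^{-\gamma}\}/\log P\to\alpha_{ij}$. As in [2], [6], power exponents $r_i\le0$ give User $i$ the GDoF value
$$\Big(\alpha_{ii}+r_i-\max_{j\ne i}(\alpha_{ij}+r_j)^+\Big)^+,$$
where $(\cdot)^+$ is the positive part. Let $D_o$ and $D_b$ be the largest sum GDoF with $r_i\in[-\infty,0]$ and $r_i\in\{-\infty,0\}$, respectively.

**Theorem 4.** *The supremum of $D_o/D_b$ over geometric topologies with at most $K$ users and $D_b>0$ is $\Theta(\lg K)$. This holds in every $\mathbb R^n$ and over all metric spaces, for every $\gamma>0$.*

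The proof is in Section VIII.

*Observation (5).* For large $K$, the extremal topologies of [6] cannot arise from path loss with a common budget. For arbitrary channel matrices, the authors of [6] expected the extremal GDoF gain to reflect the extremal sum-rate gain closely. Among geometric networks the two are logarithmic and polynomial in $K$, respectively.

## IV. Key Lemmas

For $\lambda\ge1$, define
$$\Phi(\lambda)=\begin{cases}\lambda^n&\text{in }\mathbb R^n\text{ with }\gamma>n,\\ \lambda^n/\lg\lambda&\text{in }\mathbb R^n\text{ with }\gamma=n,\\ \lambda^\gamma&\text{otherwise.}\end{cases}$$
For real $N\ge1$, define $\lambda_N\ge1$ and $\Gamma(N)$ by
$$\Phi(\lambda_N)\lambda_N^\gamma=N/\lg N,\qquad\Gamma(N)=\Phi(\lambda_N).\tag{1}$$
In each case of Theorem 1, $\Gamma(K)$ has the order shown in the table.

The first lemma replaces the optimal powers by geometric constraints.

**Lemma 1.** *Every network has a set $S\subseteq[K]$ and radii $\rho_i\in[\ell_i,1]$, $i\in S$, such that*
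$$R_o\lesssim R_b+\sum_{i\in S}\big(1+\log(\rho_i/\ell_i)\big),\tag{2}$$
*and the numbers $z_{ij}=\big(\rho_i\rho_j/(d_{ij}d_{ji})\big)^{\gamma/2}$, $i\ne j$, satisfy*
$$z_{ij}<1,\qquad\sum_{i,j\in E,\ i\ne j}z_{ij}\le|E|\quad\text{for all }E\subseteq S.\tag{3}$$

*Proof.* Let $\boldsymbol p$ be optimal. Let $I_i$ and $\sigma_i$ be the resulting interference and SINR of User $i$. Divide the users with $\sigma_i>0$ into three classes.

The first class has $\ell_i>1$. Switch on each of its users independently with probability $p_i$, at full power, and switch off all other users. The mean interference at Receiver $i$ is at most $I_i$, and rate is convex and decreasing in interference. So the expected rate of User $i$ is at least
$$p_i\log\left(1+\frac{\ell_i^{-\gamma}}{1+I_i}\right)\ge\frac{p_i\ell_i^{-\gamma}}{1+I_i}=\sigma_i.$$
This class therefore contributes $O(R_b)$ to $R_o$.

The second class has $\sigma_i\ge1$. Its users simultaneously meet the SINR targets $\beta_i=\sigma_i\le\ell_i^{-\gamma}$.

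The third class has $\ell_i\le1$ and $\sigma_i<1$. Ignoring the budget, activate each of its users independently with probability $\sigma_i/2$, at power $2p_i/\sigma_i$. An active user receives signal power $2(1+I_i)$, while its noise plus interference has mean at most $1+I_i$. By Markov's inequality, its SINR is at least 1 with probability at least $1/2$. Hence some subset of this class, of size at least $\frac14\sum\sigma_i$, meets the targets $\beta_i=1$.

Of these last two sets, let $S$ be the one with the larger $\sum\log(1+\beta_i)$. Put $\rho_i=\beta_i^{1/\gamma}\ell_i$. Then $\ell_i\le\rho_i\le1$, and (2) holds.

Let $\boldsymbol p'$ meet the targets on $S$, and put $Q_{ij}=\rho_i^\gamma d_{ij}^{-\gamma}p'_j/p'_i$ for $i\ne j$. The SINR constraints imply that every row sum of $Q$ is less than 1. Since $z_{ij}=\sqrt{Q_{ij}Q_{ji}}\le(Q_{ij}+Q_{ji})/2$, (3) follows. $\square$

Fix such a set $S$. Its users have distinct transmitter sites and distinct receiver sites, because a shared site would give $d_{ij}d_{ji}=\ell_i\ell_j$ and $z_{ij}\ge1$.

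A *token* is a pair $(i,k)$ with $i\in S$, $k\in\mathbb Z$ and
$$\ell_i/2<2^k\le\rho_i.$$
We call $i$ its *owner* and $k$ its *scale*. Every scale is at most 0. Let $S_k$ be the set of users that own a token of scale $k$. User $i$ owns at least $\max\{1,\log(\rho_i/\ell_i)\}$ tokens, so
$$R_o\lesssim R_b+(\text{number of tokens}).\tag{4}$$

We will repeatedly use the following fact.

**(F)** *Suppose that User $i$ has $\ell_i<2^{k+1}$, uses full power, and sees noise plus interference $O(2^{-k\gamma})$. Then its rate is $\gtrsim m$, where $m\ge1$ is the number of integers $k'$ with $\ell_i/2<2^{k'}\le2^k$.*

Indeed, $2^k/\ell_i>2^{m-2}$, so its SINR is $\gtrsim2^{m\gamma}$.

The second lemma treats a single scale.

**Lemma 2.** *Let $E\subseteq S_k$.*

*(a) There is $E'\subseteq E$ with $|E'|\gtrsim|E|$ such that, when exactly $E'$ is switched on, each user of $E'$ sees interference at most $2^{-k\gamma}$.*

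*(b) If the transmitters of $E$ lie in a ball of radius $\lambda2^k$, with $\lambda\ge1$, then $|E|\lesssim\Phi(\lambda)$.*

*Proof.* Put $r=2^k$ and $e_{ij}=(r/\max\{r,\delta_{ij}\})^\gamma$. For $i,j\in E$ we have $\rho_i,\rho_j\ge r$ and $d_{ij},d_{ji}\le3\max\{r,\delta_{ij}\}$. By (3),
$$\sum_{i,j\in E,\ i\ne j}e_{ij}\le3^\gamma|E|.\tag{5}$$

(a) Select each user independently with probability $q=12^{-\gamma}/2$. Discard a selected user $i$ if the sum of $e_{ij}$ over the other selected users exceeds $4^{-\gamma}$. The expected number discarded is at most $4^\gamma q^2\,3^\gamma|E|=q|E|/2$. Thus some outcome leaves at least $q|E|/2$ users. Any two of them have $\delta_{ij}\ge4r$, and hence $d_{ij}\ge\delta_{ij}/2$. Each sees interference at most $2^\gamma4^{-\gamma}r^{-\gamma}$.

(b) Including the diagonal in (5) gives $\sum_{i,j\in E}e_{ij}\lesssim|E|$. Every term is at least $(2\lambda)^{-\gamma}$, so $|E|\lesssim\lambda^\gamma$.

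In $\mathbb R^n$, for each integer $0\le m\le\log\lambda$, the ball can be divided into $O((\lambda/2^m)^n)$ sets of diameter at most $2^mr$. By Cauchy–Schwarz, the number of ordered pairs with $\delta_{ij}\le2^mr$ is $\gtrsim|E|^2(2^m/\lambda)^n$. Also $e_{ij}\gtrsim\sum_{m\ge0:\ \delta_{ij}\le2^mr}2^{-m\gamma}$. Therefore
$$|E|\gtrsim|E|^2\lambda^{-n}\sum_{0\le m\le\log\lambda}2^{m(n-\gamma)}.$$
This gives the bounds for $\gamma>n$ and $\gamma=n$. $\square$

Now fix any family $\mathcal T$ of tokens. A *subnetwork* is a pair $(U,h)$, with $U\subseteq S$ nonempty and $h\in\mathbb Z$, such that each user of $U$ owns a token of $\mathcal T$ of scale at most $h$. Its tokens are the pairs $(i,k)\in\mathcal T$ with $i\in U$ and $k\le h$. We associate four numbers with it:

- $N=|U|$;
- $W$, the number of its tokens;
- $H$, the number of distinct scales among its tokens;
- $B$, the best BPC sum rate of the users $U$ when the noise power is $2^{-h\gamma}$.

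These satisfy
$$H\lesssim B,\qquad\text{and each scale has }O(B)\text{ tokens}.\tag{6}$$
For the first claim, switch on only one owner of a token of the smallest scale, and apply (F) with $k=h$. The second follows from Lemma 2(a) and (F).

The next lemma is the main step. It splits a subnetwork into parts of at most half the size and bounds the number of tokens lost.

**Lemma 3.** *There is a constant $C_0$ with the following property. Every subnetwork $(U,h)$ with $N\ge2$ has a collection of subnetworks $(U_\nu,h_\nu)$, with disjoint $U_\nu\subseteq U$, such that*
$$|U_\nu|\le N/2,\qquad h_\nu\le h,\qquad\sum_\nu B_\nu\le B.$$
*The number $V=W-\sum_\nu W_\nu$ of lost tokens satisfies*
$$V\lesssim B+N\lg N.\tag{7}$$
*Moreover, whenever $u\ge1$, $\lambda\ge\mu\ge1$ and $\lambda^\gamma\ge C_0B/\lg u$,*
$$V\lesssim Bu\lg N+H\,\Phi(\mu)+N\lceil\log(\lambda/\mu)\rceil.\tag{8}$$

*Proof.* **Step 1: the parts.** Let $t_i>0$ be the smallest radius for which the closed ball about $x_i$ contains more than $N/2$ transmitters of $U$. Any two such balls share a transmitter. This and the triangle inequality give
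$$|t_i-t_j|\le\delta_{ij}\le t_i+t_j.\tag{9}$$

Join $i$ and $j$ by an edge if $\delta_{ij}\le\max\{t_i,t_j\}/(4N)$. For a connected component $\nu$, let $\tau_\nu$ be its largest $t_i$. The transmitters of the component have diameter less than $\tau_\nu/4$. By the minimality of $t_i$, the component has at most $N/2$ users. By (9), all its users have $t_i\ge3\tau_\nu/4$. Their transmitters are therefore more than $3\tau_\nu/(16N)$ away from those of all other components.

Put $\Lambda=32N(2N)^{1/\gamma}$. Let $h_\nu$ be the largest integer with
$$2^{h_\nu}\le\min\{2^{h-1/\gamma},\ \tau_\nu/\Lambda\}.$$
Let $U_\nu$ consist of the users in the component that own a token of $\mathcal T$ of scale at most $h_\nu$. Empty sets are omitted.

A user of $U_\nu$ has $\ell_i<2^{h_\nu+1}\le\tau_\nu/(16N)$. Its noise, plus all interference from the other components, is at most
$$2^{-h\gamma}+N(8N/\tau_\nu)^\gamma\le2^{-h_\nu\gamma}.$$
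So the optimal BPC solutions of all the parts can run together with no loss of rate. This proves $\sum_\nu B_\nu\le B$.

**Step 2: the lost tokens.** A lost token $(i,k)$ has $k>h-1/\gamma$ or $2^k>t_i/\Lambda$. By (6), there are $O(B)$ of the first kind. We divide the second kind into three ranges.

- *Coarse:* $2^k>t_i/(16\mu)$. For fixed $k$, (9) places these transmitters within $32\mu2^k$ of each other. By Lemma 2(b), there are $O(H\Phi(\mu))$ coarse tokens in total.
- *Intermediate:* $t_i/(16\lambda)<2^k\le t_i/(16\mu)$. Each user owns at most $\lceil\log(\lambda/\mu)\rceil$ of these.
- *Fine:* $t_i/\Lambda<2^k\le t_i/(16\lambda)$. Let $M$ be their number.

Each user owns $O(\lg N)$ fine tokens. Taking $\lambda=\mu=1$ and using (6) proves (7). For (8), it remains to show that $\xi=M/\lg N$ is $O(Bu)$.

**Step 3: many fine tokens give a good binary solution.** For $s\in\mathbb Z$, let *tier $s$* consist of the users with $2^s\le t_i<2^{s+1}$. The fine tokens of one tier occupy $O(\lg N)$ scales. In each tier that has fine tokens, choose the scale $k_s$ with the most of them. Apply Lemma 2(a) to their owners to get a set $E_s$.

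Keep either the even or the odd tiers, whichever gives more users. Then $\sum_s|E_s|\gtrsim\xi$, and each $|E_s|$ is $O(B)$ by (6). Put $m=\lceil\lambda^\gamma\rceil$, and retain $\min\{m,|E_s|\}$ users of each $E_s$. The number $M'$ retained satisfies
$$M'\gtrsim\frac{\xi m}{\max\{m,B\}}.\tag{10}$$

Switch on these users, and list them by increasing tier. A listed user of tier $s$ has $2^{k_s}<2^{s-3}/\lambda$ and $\ell_i<2^{s-2}$. By (9), listed users in tiers $s<s'$ have $\delta_{ij}\ge2^{s'-1}$. Hence $d_{ij},d_{ji}\ge2^{s'-2}$.

Consider the $v$-th listed user, in tier $s$. Its noise and the interference from its own tier are each at most $2^{-k_s\gamma}$. Lower tiers contribute $O(v2^{-s\gamma})$. Higher tiers contribute at most $\sum_{s'>s}m2^{-(s'-2)\gamma}=O(m2^{-s\gamma})$. Since $2^{-s\gamma}\lesssim2^{-k_s\gamma}/m$, the total is $O((1+v/m)2^{-k_s\gamma})$.

Its signal is at least $2^{-(k_s+1)\gamma}$, so its rate is $\gtrsim m/(m+v)$. Summing over $v$ gives $B\gtrsim m\ln(1+M'/m)$. By (10), there is a constant $c\in(0,1]$ with
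$$B\ge c\,m\ln\left(1+\frac{\xi}{\max\{m,B\}}\right).$$

Set $C_0=1/c$ and $\omega=B/(cm)$. Then $\xi\le\max\{m,B\}(e^\omega-1)$, and the hypothesis on $\lambda$ gives $\omega\le\lg u$. If $\omega\le1$, then $m\ge B$ and $\xi\le2m\omega=2B/c$. If $\omega>1$, then $\max\{m,B\}\le B/c$ and $\xi\le euB/c$. In both cases $\xi\lesssim Bu$. $\square$

Lemma 3 can be iterated. Suppose that $V\lesssim f(N)B$ for every subnetwork with $N\ge2$, where $f\ge0$ and $f(1)\ge1$. A subnetwork with one user has $W=H\lesssim B$. Since $\sum_\nu B_\nu\le B$ holds with no constant factor, induction on $N$ gives
$$W\lesssim B\cdot\max\sum_jf(N_j).\tag{11}$$
The maximum is over finite sequences of positive integers with $N_0=N$ and $N_{j+1}\le N_j/2$.

**Lemma 4.** *Every subnetwork satisfies $W\lesssim\Gamma(N)B$. If $N\ge2$, it also satisfies $V\lesssim\Gamma(N)B$.*

*Proof.* In (8), take
$$u=\sqrt{\Gamma(N)},\qquad\mu=\lambda_N,\qquad\lambda=\max\{\mu,(C_0B/\lg u)^{1/\gamma}\}.$$
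Up to constants, $\Gamma(N)$ is a positive power of $N$ times a power of $\lg N$. Hence $u\lg N\lesssim\Gamma(N)$ and $\lg u\gtrsim\lg N$. With (6), the first two terms of (8) are $O(\Gamma(N)B)$.

The last term vanishes if $\lambda=\mu$. Otherwise, by (1),
$$N\lceil\log(\lambda/\mu)\rceil\lesssim N(\lambda/\mu)^\gamma\lesssim\frac{NB}{\lambda_N^\gamma\lg N}=\Gamma(N)B.$$
This bounds $V$. Finally, apply (11) with $f=\Gamma$. The sum there is bounded by a geometric series and is $O(\Gamma(N))$. $\square$

## V. Proof of Theorem 1

### A. Converse

If $S$ is empty, (4) gives $R_o\lesssim R_b$. Otherwise, let $\mathcal T$ contain all tokens. The subnetwork $(S,0)$ has $B\le R_b$. By (4) and Lemma 4, $R_o\lesssim\Gamma(K)R_b$.

### B. Extremal Networks

Fix an integer $q\ge2$, and put
$$A=\begin{cases}q^\gamma,&\gamma>n,\\ q^n\lg q,&\gamma=n,\\ q^n,&\gamma<n,\end{cases}\qquad J=\lceil A\lg q\rceil.$$
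Then $A\ge\max\{q^\gamma,q^n\}$. Let $\mathcal G=\{1,1+\frac1q,\dots,2-\frac1q\}^n$. For each $w\in\mathcal G$,
$$\sum_{w'\in\mathcal G\setminus\{w\}}|w-w'|^{-\gamma}\lesssim q^\gamma\sum_{m=1}^qm^{n-1-\gamma}\lesssim A.\tag{12}$$

The network has $J$ tiers, $s=0,\dots,J-1$. Tier $s$ has a transmitter at each point of $4^{-s}\mathcal G$. Each of its receivers is at distance $4^{-s-1}A^{-1/\gamma}$ from its own transmitter, which is at most a quarter of the grid spacing. The nodes of tier $s$ have all coordinates in $4^{-s}[7/8,17/8]$. Hence nodes of distinct tiers $s,s'$ are at distance $\asymp4^{-\min\{s,s'\}}$.

*OPC.* Give tier $s$ the power $2^{-s\gamma}\le1$. A receiver of tier $s$ gets signal power $4^\gamma A2^{s\gamma}$. By (12), the interference from its own tier is $O(A2^{s\gamma})$. The interference from the other tiers is at most a constant times
$$q^n\sum_{s'<s}2^{s'\gamma}+q^n4^{s\gamma}\sum_{s'>s}2^{-s'\gamma}\lesssim A2^{s\gamma}.$$
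So every user has SINR $\gtrsim1$, and $R_o\gtrsim Jq^n$.

*BPC.* List any set of active users from the innermost tier outward. The first user has rate at most $\log(1+4^{J\gamma}A)\lesssim J$. Suppose that the $v$-th user, $v\ge2$, is in tier $s$. The $v-1$ earlier transmitters are within $O(4^{-s})$ of its receiver, so its SINR is $O(A/(v-1))$. Therefore
$$R_b\lesssim J+A\lg(Jq^n)\lesssim J.$$

The gain is thus $\gtrsim q^n$, with $Jq^n\asymp Aq^n\lg q$ users. Taking the largest $q$ with $Jq^n\le K$ gives the three Euclidean entries of the table. If no $q\ge2$ fits, then $K$ is bounded and $\eta_K\ge1$ suffices. For general metric spaces, use $\mathbb R^n$ with $n=\lfloor\gamma\rfloor+1$. $\square$

## VI. Proof of Theorem 2

Put $\theta=n/(n+\gamma)$ and $G=(L/\lg L)^{n/\gamma}$.

The network of Section V-B has depth at most $2J\asymp q^\gamma\lg q$. Taking the largest $q$ allowed by both $K$ and $L$ proves the lower bound. If no $q\ge2$ is allowed, the claimed order is constant.

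For the converse, Theorem 1 and (4) show that it suffices to bound the number of tokens by $O(GR_b)$.

### A. Tokens at Extreme Scales

We use a standard packing estimate, valid for $\gamma>n$. If points of $\mathbb R^n$ are mutually at least $b$ apart, and all are at least $b'\ge b$ from a point $x$, then the sum of their distances to $x$ raised to the power $-\gamma$ is $O(b^{-n}(b')^{n-\gamma})$.

First consider tokens with $2^k\le a/4$. Their owners have $\ell_i<a/2$. So, if such tokens exist, $a$ is the transmitter spacing or the receiver spacing. Switch on all their owners. These users have distinct sites, and $d_{ij}$ is at least half the distance between the corresponding sites. The packing estimate bounds each user's interference by $O(a^{-\gamma})$. By (F), there are $O(R_b)$ such tokens.

Next consider tokens with $2^k\ge4\ell_{\max}$. For two of their owners, (3) gives
$$(\delta_{ij}+\ell_{\max})^2\ge d_{ij}d_{ji}>\rho_i\rho_j\ge4\rho_i\ell_{\max}.$$
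Hence $\delta_{ij}\ge\sqrt{\rho_i\ell_{\max}}\ge2\ell_{\max}$. Switch on all these owners. The packing estimate bounds the interference at Receiver $i$ by
$$O\big(\ell_{\max}^{-\gamma}(\rho_i/\ell_{\max})^{-(\gamma-n)/2}\big).$$
The noise is at most $\rho_i^{-\gamma}$, so it obeys the same bound. The rate of User $i$ is therefore $\gtrsim\log(\rho_i/\ell_{\max})$, and this logarithm bounds its number of such tokens. Again there are $O(R_b)$ in total.

Let $\mathcal T$ be the family of remaining tokens. They satisfy $a/4<2^k<4\ell_{\max}$, so they occupy $O(L)$ scales.

### B. Subnetworks with Few Scales

Define $N_*\ge1$ by $\Gamma(N_*)=G$. Then $\lg N_*\asymp\lg L$ and $N_*\asymp LG$.

Consider a subnetwork with $N>N_*$. By Lemma 4, $N\le W\lesssim\Gamma(N)B$. Also $\Gamma(N)\le G(N/N_*)^\theta$. Thus
$$B\gtrsim L(N/N_*)^{1-\theta}.\tag{13}$$

Apply (8) with $u=\sqrt G$ and $\lambda=\mu=\max\{1,(C_0B/\lg u)^{1/\gamma}\}$. Since $H\lesssim\min\{B,L\}$ and $\lg u\gtrsim\lg L$,
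$$V\lesssim B\sqrt G\lg N+L(B/\lg L)^{n/\gamma}=B\left(\sqrt G\lg N+G(L/B)^{1-n/\gamma}\right).$$
By (13), $(L/B)^{1-n/\gamma}\lesssim(N_*/N)^\epsilon$, where $\epsilon=(1-\theta)(1-n/\gamma)>0$.

For $N\le N_*$, use $V\lesssim\Gamma(N)B$ instead. Along a sequence in (11), the terms $G(N_*/N_j)^\epsilon$ with $N_j>N_*$ sum to $O(G)$. So do the terms $\Gamma(N_j)$ with $N_j\le N_*$. Hence every subnetwork satisfies
$$W\lesssim B\left(G+\sqrt G\,(\lg N)^2\right).\tag{14}$$

### C. Reduction to Polynomially Many Users

It remains to divide the network into subnetworks with $\lg N\lesssim\lg L$. Let $S'$ be the set of owners of tokens of $\mathcal T$, and define
$$\psi(x,r)=\sum_{j\in S'}\left(\frac r{\max\{r,|x-x_j|\}}\right)^\gamma.$$
The triangle inequality gives
$$\psi(x',r/2)\le\psi(x,r)\quad\text{if }|x-x'|\le r/2.\tag{15}$$

Let $\Lambda\ge8\sqrt n$ be the smallest power of two with $\Lambda^{\gamma-n}\ge C_1L$, where $C_1$ is a large constant. For $i\in S'$, let $t_i\le\Lambda$ be the largest integer power of two with $\psi(x_i,t_i)\le\Lambda^\gamma$. It exists because $\psi(x_i,r)\to1$ as $r\to0$.

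Call a token $(i,k)\in\mathcal T$ *good* if $2^k\le t_i/\Lambda$. A token that is not good has $t_i<2^k\Lambda\le\Lambda$, and so $\psi(x_i,2^k\Lambda)>\Lambda^\gamma$. Applying Lemma 2(b) to balls about each $x_j$ gives
$$\sum_{i\in S_k}\psi(x_i,2^k\Lambda)\lesssim|S'|\sum_{m\ge0}(2^m\Lambda)^n2^{-m\gamma}\lesssim|\mathcal T|\Lambda^n.$$
Summing over scales, $O(L|\mathcal T|\Lambda^{n-\gamma})$ tokens are not good. For large $C_1$, at least half the tokens are therefore good.

Group the owners of good tokens into *cells*. A cell consists of the users with the same value $t_i=t$ whose transmitters lie in the same cube of a grid of side $t/\sqrt n$. It has at most $\psi(x_i,t)\le\Lambda^\gamma$ users. With $2^h=t/\Lambda$, it is a subnetwork whose tokens are exactly its good tokens.

Color each cell by the parity of $\log t$ and the parities of its $n$ grid coordinates. Keep a color that has at least $|\mathcal T|/2^{n+2}$ good tokens.

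Let $i$ and $j$ lie in different kept cells. If $t_i=t_j$, then $\delta_{ij}\ge t_i/\sqrt n$. Otherwise $t_i$ and $t_j$ differ by a factor of at least 4, and (15) forces $\delta_{ij}>\max\{t_i,t_j\}/2$. Since $\ell_i<2t_i/\Lambda\le t_i/(4\sqrt n)$, both cases give $d_{ij}\gtrsim\max\{t_i,\delta_{ij}\}$.

The noise at Receiver $i$, plus all interference from the other kept cells, is therefore
$$O\big(1+\psi(x_i,t_i)t_i^{-\gamma}\big)=O\big((\Lambda/t_i)^\gamma\big)=O(2^{-h\gamma}).$$
So the BPC solutions of the kept cells can run together at a constant fraction of their rates, and $\sum_{\text{cells}}B\lesssim R_b$.

Each cell has $\lg N\lesssim\lg L$, so (14) gives $W\lesssim GB$ for it. Summing over the kept cells yields $|\mathcal T|\lesssim GR_b$. $\square$

## VII. Proof of Theorem 3

Let $b$ be the side of the cube. For $k\le0$, put
$$F_k=K\Pr(\ell_1<2^{k+1}),\qquad M_k=(b/2^k)^n.$$
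Consider the binary rule that switches on each user with $\ell_i<2^{k+1}$ independently with probability $\min\{1,M_k/F_k\}$.

Condition on the locations of User $i$ and on its being active. The other active transmitters have mean density at most $2^{-kn}$. For a small constant $c$, the probability that one lies within $c2^k$ of $y_i$ is at most $1/4$. The expected interference from those farther away is $O(2^{-k\gamma})$, since $\gamma>n$. So the hypothesis of (F) holds for User $i$ with probability at least $1/2$.

Let $k_*\le0$ be the largest integer with $F_{k_*}\le M_{k_*}$. The rule at $k_*$ activates every user that could own a token of scale at most $k_*$. By (F), the expected number of these tokens is $O(\mathbb E[R_b])$. If $k_*=0$, there are no other tokens.

If $k_*<0$, the rule at $k_*+1$ activates $M_{k_*+1}$ users on average, so $M_{k_*+1}\lesssim\mathbb E[R_b]$. By Lemma 2(b), scale $k$ has $O(1+M_k)$ tokens. By (6), only $O(R_b)$ scales are occupied. The number of tokens of scale above $k_*$ is thus $O(R_b+M_{k_*+1})$. Taking expectations in (4) completes the proof. $\square$

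## VIII. Proof of Theorem 4

### A. Converse

Let $\mathcal T$ contain all tokens, and apply Lemma 3 recursively to $(S,0)$. There are $O(\lg K)$ generations. In each generation, the values $B$ sum to at most $R_b$ and the sizes sum to at most $K$. By (7) and (4), every network satisfies
$$R_o\lesssim R_b\lg K+K(\lg K)^2.\tag{16}$$

Take a family of networks with limiting topology $\boldsymbol\alpha$. Replacing its channel gains by $P^{\alpha_{ij}}$ changes each rate by $o(\log P)$, uniformly over the powers. Hence $R_o/\log P\to D_o$ and $R_b/\log P\to D_b$. Dividing (16) by $\log P$ gives $D_o\lesssim D_b\lg K$.

### B. Extremal Networks

Let the users be the vertices of a complete binary tree with levels $k=0,\dots,m-1$, where $m=\lfloor\log(K+1)\rfloor$. Put $a_k=2-2^{-k}$ and $\varepsilon=P^{-1/\gamma}$.

All nodes lie on a line. A user of level $k$ with transmitter at $x$ has its receiver at $x+\varepsilon^{a_k}$. The transmitters of its children are at $x+2\varepsilon^{a_k}$ and $x+3\varepsilon^{a_k}$. In the limit, its direct strength is $a_k$. The cross strength between two users is $a_j$, where $j$ is the level of their lowest common ancestor.

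*OPC.* Give level $k$ the power exponent $-a_k/2$. A user of level $k$ receives its signal at strength $a_k/2$. A descendant interferes at strength at most $a_k-a_{k+1}/2=a_k/2-2^{-k-2}$. Any other user interferes at strength at most $a_{k-1}/2=a_k/2-2^{-k-1}$. Each of the $2^k$ users of level $k$ gets at least $2^{-k-2}$ GDoF, so $D_o\ge m/4$.

*BPC.* An active user with an active descendant gets zero GDoF. For any other active user, take the largest rooted subtree in which it is the only active user. Let $j$ be the level of that subtree's root. The user gets at most $2-a_{j-1}=2^{1-j}$ GDoF, where $a_{-1}=0$. These subtrees are disjoint, so their values $2^{-j}$ sum to at most 1. Hence $D_b\le2$ and $D_o/D_b\ge m/8$. $\square$

## IX. Conclusion

In planar path-loss networks with $\gamma>2$ and a common power budget, optimal power control can exceed binary power control by a factor of order $(K/\log K)^{2/(2+\gamma)}$, and by no more. Reaching this factor takes a polynomial number of octaves of link length, far beyond any deployed network. With $L$ octaves the gain is at most of order $(L/\log L)^{2/\gamma}$, and it is bounded in the standard cellular and random D2D models. This reconciles the unbounded gains of extremal analysis with the small gains seen in simulation.

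These results concern the unweighted sum rate with interference treated as noise. Their constants were not optimized, so they establish that the gain is bounded in the standard models without predicting its numerical value. The sharp constants, and the dependence on depth when $\gamma\le n$, are not determined here.
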